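\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\mcb}{\mathscr B}
\newcommand{\mci}{\mathscr I}
\newcommand{\mcl}{\mathscr L}
\newcommand{\mcr}{\mathscr R}
\newcommand{\mbr}{\mathbb R}
\newcommand{\mbs}{\mathbb S}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}
\title[Conormality of metal artifacts]{An elementary proof that metal artifacts in X-ray tomography are conormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the filtered back-projection formula is applied to CT data of an object containing metal, streaks appear along the lines tangent to two or more metal regions. For strictly convex regions, Palacios, Uhlmann and Wang showed that away from the boundary of the metal these streaks are conormal distributions of order $-2$. We give a short proof by Taylor's formula and integration by parts. It uses neither paired Lagrangian distributions nor Fourier integral operators, and it applies to any smooth nonlinearity and to lines tangent to any number of regions. We then show that the order is attained, and that strict convexity has to be understood as non-vanishing curvature. Finally, we apply the same argument to regions with corners.
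\end{abstract}

\maketitle

\section{Introduction}

X-ray computed tomography (CT) recovers an attenuation coefficient $f$ on $\mbr^2$ from its integrals over lines. Let $\theta=(\cos\phi,\sin\phi)$ and $\theta^\perp=(-\sin\phi,\cos\phi)$. A point $p=(s,\phi)$ of the cylinder $M=\mbr\times\mbs^1$ represents the line $L_p=\{x: x\cdot\theta=s\}$, and the Radon transform $\mcr f(p)$ is the integral of $f$ over $L_p$. It is inverted by the filtered back-projection $\mcb=\frac1{4\pi}\mcr^*\mci^{-1}$, where $\mci^{-1}$ is the Fourier multiplier $|\la|$ in the variable $s$, see \cite{Na}. Written out,
\begin{equation}\label{eqfbp}
\mcb g(x)=\frac1{8\pi^2}\int_\mbr|\la|\int_M e^{i\la(x\cdot\theta-s)}g(s,\phi)\,ds\,d\phi\,d\la .
\end{equation}
If $g$ is bounded and compactly supported, this defines a distribution: after pairing with a test function in $x$, the integral converges absolutely.

The attenuation of metal depends strongly on the energy of the X-rays, so the data are no longer linear when a metal region $D$ is present. In the model of Park, Choi and Seo \cite{PCS}, the data are $\mcr f+F(\mcr\chi_D)$, where $\chi_D$ is the characteristic function of $D$ and $F$ is
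\[
F_\infty(t)=-\ln\frac{\sinh(\alpha\eps t)}{\alpha\eps t}
\quad\text{or}\quad
F_N(t)=\sum_{k=1}^N\frac{(-1)^k}{k}\Big[\sum_{n=1}^N\frac{(\alpha\eps t)^{2n}}{(2n+1)!}\Big]^k .
\]
Here $\alpha,\eps$ are non-zero constants and the polynomials $F_N$ approximate $F_\infty$. The reconstruction is $f+f_{MA}$, with the artifact
\begin{equation}\label{eqfma}
f_{MA}=\mcb\big(F(\mcr\chi_D)\big).
\end{equation}
In this paper $F$ may be any smooth real function with $F(0)=0$.

The streaks in $f_{MA}$ were located in \cite{PCS} by means of wave front sets. Their strength was found by Palacios, Uhlmann and Wang \cite[Theorem 4.7]{PUW}. They showed that if $F=F_N$ and $D$ is a disjoint union of strictly convex regions, then $f_{MA}\in I^{-2}(N^*\mcl)$ away from $\p D$, where $\mcl$ is the set of common tangent lines. Their proof starts from the product lemma of Greenleaf and Uhlmann \cite{GrU}, builds an algebra of paired Lagrangian distributions containing the powers of $\mcr\chi_D$, and applies $\mcb$ as a Fourier integral operator. Paired Lagrangian distributions also underlie the extensions to other transforms in \cite{Ch1,Ch2,WK} and the work of Wang \cite{Wa} on identifying the nonlinearity. Wang and Zou \cite{WZ} treated smooth $F$ and non-convex regions with spaces of iterated regularity, which do not give the precise order.

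The work closest to ours is that of Katsevich \cite{Ka}, and we share its starting point. He inserts the square root singularity of the Radon transform (see Ramm and Zaslavsky \cite{RZ}) into the untruncated nonlinearity. Assuming that no line has more than two points of tangency, he identifies the data as a paired Lagrangian distribution and computes the leading singularity of the streaks.

Our goal is to prove the theorem of \cite{PUW}, which is Theorem \ref{main} below, by estimating \eqref{eqfbp} directly. Near a common tangent $p$, the data are a smooth function of several square roots, one for each point of tangency. The part which is linear in the square roots produces no streak. The remainder is $O(r)$ at distance $r$ from $p$, and integration by parts shows that only the disc $r\lesssim1/|\la|$ matters. So the inner integral in \eqref{eqfbp} is $O(|\la|^{-3})$, and the factor $|\la|$ gives the order $-2$. No class of distributions on $M$ has to be introduced, the Leibniz rule takes the place of the product theorems, and the number of tangencies plays no role. The device of cutting off a small disc and integrating by parts in cones outside it is classical. We take it from the proof of the stationary phase formula in \cite[Chapter VIII]{St}.

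The proof occupies Sections \ref{pre}--\ref{secfull}. Section \ref{pre} describes $\mcr\chi_D$, Section \ref{secnon} contains the estimate, and Section \ref{secfull} deduces the theorem. The last two sections are supplements. In Section \ref{secsharp} we show that the order cannot be lowered and that the curvature assumption cannot be dropped. In Section \ref{secpiece} we allow corners. Appendix \ref{secapp} fixes the notation for conormal distributions.

\section{Preliminaries}\label{pre}

Let $D=\bigcup_{j=1}^JD_j$, where the $D_j$ are bounded convex domains with disjoint closures. Put $\Sigma_j=\p D_j$ and $\Sigma=\p D$. We assume strict convexity in the following sense:
\begin{equation}\tag{A1}
\text{each $\Sigma_j$ is a smooth curve with nowhere vanishing curvature.}
\end{equation}
Two remarks relate this to the wording of \cite{PUW}.
\begin{enumerate}
\item There a curve is called strictly convex if no line meets it more than twice. The proof, however, uses that its tangent lines form a smooth curve in $M$, and this amounts to (A1). The curvature condition is the one adopted in \cite{WZ}. Proposition \ref{propflat} shows that the theorem is false without it.
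\item There the domains are called disjoint, and this is taken to include their boundaries, see the proof of \cite[Lemma 3.1]{PUW}.
\end{enumerate}

For $p=(s_0,\phi_0)$ we write $\theta_0,\theta_0^\perp$ for the values of $\theta,\theta^\perp$ at $\phi_0$. The following description of the length of a chord is well known.

\begin{lemma}\label{lmchord}
If $L_p$ is not tangent to $\Sigma_j$, then $\mcr\chi_{D_j}$ is smooth near $p$. If $L_p$ is tangent to $\Sigma_j$ at $y_j$, then near $p$ the tangent lines of $\Sigma_j$ form a smooth graph $s=h_j(\phi)$ with $h_j'(\phi_0)=y_j\cdot\theta_0^\perp$, and $\mcr\chi_{D_j}=b_j(\sigma_j,\phi)$. Here
\begin{equation}\label{eqsigma}
\sigma_j=\sqrt{\max(\rho_j,0)},\qquad \rho_j=\pm(s-h_j(\phi)),
\end{equation}
and $b_j(t,\phi)$ is a smooth function with $\p_tb_j(0,\phi_0)>0$.
\end{lemma}

\begin{proof}
The first claim follows from the implicit function theorem. In the tangent case, (A1) says that $y\mapsto y\cdot\theta_0$ has a non-degenerate critical point on $\Sigma_j$ at $y_j$. By the Morse lemma with parameters, $\Sigma_j$ has a regular parametrization $t\mapsto\gamma(t,\phi)$ near $y_j=\gamma(0,\phi_0)$, smooth in $(t,\phi)$, such that
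\[
\gamma(t,\phi)\cdot\theta=h_j(\phi)\pm t^2 .
\]
Differentiate in $\phi$ at $(0,\phi_0)$. The vector $\p_\phi\gamma$ is tangent to $\Sigma_j$, hence orthogonal to $\theta_0$, so $h_j'(\phi_0)=y_j\cdot\theta_0^\perp$.

Lines close to $L_p$ can meet $\Sigma_j$ only near $y_j$. They miss it if $\rho_j<0$, are tangent if $\rho_j=0$, and cross it at $\gamma(\pm\sigma_j,\phi)$ if $\rho_j>0$. Orient $t$ so that $\p_t\gamma\cdot\theta^\perp>0$ and take $b_j(t,\phi)=(\gamma(t,\phi)-\gamma(-t,\phi))\cdot\theta^\perp$.
\end{proof}

We define
\begin{equation}\label{defL}
\mcl=\{L: \text{$L$ is a line tangent to at least two of the $\Sigma_j$}\}.
\end{equation}
Since $x\cdot\theta_0^\perp$ is a coordinate on $L_p$, the graphs $s=h_j(\phi)$ through a point $p$ have different slopes there. So the bounded set $\{q\in M:L_q\in\mcl\}$ has no accumulation point, and $\mcl$ is finite.

\section{Local analysis of the nonlinear effects}\label{secnon}

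Fix $p=(s_0,\phi_0)\in M$ and $x_0\in\mbr^2$, and use the coordinate $z=(s-s_0,\phi-\phi_0)$. For $g$ supported near $p$, formula \eqref{eqfbp} reads
\begin{equation}\label{eqamp}
\mcb g(x)=\frac1{8\pi^2}\int_\mbr e^{i\la(x\cdot\theta_0-s_0)}|\la|\,A_g(x,\la)\,d\la,
\qquad A_g=\int e^{i\la\Phi}g\,dz,
\end{equation}
where $\Phi=x\cdot(\theta-\theta_0)-(s-s_0)$. Bounded $\la$ contribute a smooth function. Hence $\mcb g\in I^{-2}(N^*L_p)$ as soon as $A_g$ is a symbol of order $-3$.

Let $s=h_j(\phi)$, $1\le j\le m$, be smooth graphs through $p$ with slopes $\tau_j=h_j'(\phi_0)$, and define $\rho_j,\sigma_j$ by \eqref{eqsigma}. In this section we only assume that
\begin{equation}\label{eqdist}
\tau_1,\dots,\tau_m\ \text{ and }\ x_0\cdot\theta_0^\perp\ \text{ are distinct.}
\end{equation}
We work on small discs $U$ about $z=0$ and $X$ about $x_0$. All constants are uniform in $x\in X$ and $|\la|\ge1$.

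Let $V_j=\p_\phi+h_j'(\phi)\p_s$ be the derivative along the curves $\rho_j=\text{const}$. It is $\p_\phi$ in the area preserving coordinates $(\rho_j,\phi)$. We have
\[
V_j\sigma_j=0,\qquad V_j\Phi=x\cdot\theta^\perp-h_j'(\phi).
\]
By \eqref{eqdist}, $V_j\Phi$ is bounded away from zero if $U$ and $X$ are small. Let $w$ be compactly supported in $U$ and smooth along these curves. Integration by parts along them gives $A_w=i\la^{-1}A_{V_j(w/V_j\Phi)}$, so for every $n$
\begin{equation}\label{eqibp}
|A_w|\le C_n|\la|^{-n}\sum_{l\le n}\int|V_j^lw|\,dz .
\end{equation}

When $m\ge2$, we use each $V_j$ in a cone which avoids the other graphs. The graphs have distinct tangent lines at $z=0$. So there is a smooth partition of unity $\omega_1,\dots,\omega_m$ on $\mbr^2\setminus0$, homogeneous of degree zero, such that $\omega_j$ vanishes in a conic neighborhood of the $k$-th tangent line for all $k\ne j$. If $c>0$ and $U$ are small, then
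\[
(U\setminus0)\cap\supp\omega_j\subset\Gamma_j:=\{z\in U:|\rho_k(z)|>c|z|\text{ for all }k\neq j\}.
\]
We say that a function $w$, which may depend on $x$ and $\la$, has \emph{weight} $d$ if
\[
|V_j^nw|\le C_n|z|^{d-n}\quad\text{on }\Gamma_j,\qquad 1\le j\le m,\quad n\ge0 .
\]
It then has every smaller weight. By the Leibniz and chain rules, weights add under multiplication, and a smooth function of functions of weight $0$ has weight $0$. We need three examples.
\begin{enumerate}
\item Smooth functions vanishing at $z=0$, such as $\Phi$ and $\p_x\Phi$, have weight $1$.
\item The functions $\omega_j$, and $\eta(\la z)$ for $\eta\in C_0^\infty(\mbr^2)$, have weight $0$.
\item Each $\sigma_k$ has weight $\frac12$. On $\Gamma_k$ this holds because $\sigma_k\le C|z|^{1/2}$ and $V_k\sigma_k=0$. On the other $\Gamma_j$ it holds because $|\rho_k|$ is comparable to $|z|$.
\end{enumerate}

\begin{lemma}\label{lmkey}
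If $w$ has weight $d\ge0$ and compact support in $U$, then $|A_w|\le C|\la|^{-2-d}$.
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(\mbr^2)$ equal to $1$ on the unit disc and write
\[
w=\eta(\la z)w+\sum_{j=1}^m(1-\eta(\la z))\,\omega_jw .
\]
The first term is $O(|\la|^{-d})$ and is supported in a disc of area $O(|\la|^{-2})$. The $j$-th term of the sum has weight $d$ and is supported in $\Gamma_j\cap\{|z|\ge1/|\la|\}$. By \eqref{eqibp} with $n>d+2$, it contributes at most
\[
C|\la|^{-n}\int_{|z|\ge1/|\la|}|z|^{d-n}\,dz=C'|\la|^{-2-d}. \qedhere
\]
\end{proof}

\begin{prop}\label{proploc}
Assume \eqref{eqdist}. Let $g=G(z,\sigma_1,\dots,\sigma_m)$, where $G$ is smooth and vanishes for $z$ outside a compact subset of $U$. Then $\mcb g\in I^{-2}(N^*L_p)$ on $X$. If $m\le1$, then $\mcb g$ is smooth on $X$.
\end{prop}

\begin{proof}
Since $\Phi$ is affine in $x$, the function $\la^l\p_\la^l\p_x^\beta A_g$ is a linear combination of terms
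\begin{equation}\label{eqder}
\la^\nu A_{Qg},\qquad\text{$Q$ a product of $\nu$ factors from }\Phi,\ \p_{x_1}\Phi,\ \p_{x_2}\Phi .
\end{equation}
If $g$ is smooth, so is $\mcb g$. If $g$ involves only one square root $\sigma_j$, then all $V_j^n(Qg)$ are bounded. By \eqref{eqibp}, the terms \eqref{eqder} decay rapidly in $\la$, so $\mcb g$ is again smooth. This settles the case $m\le1$.

For $m\ge2$, Taylor's formula gives
\[
g=G(z,0)+\sum_j\sigma_j\,\p_{\sigma_j}G(z,0)+w,\qquad
w=\sum_{j,k}\sigma_j\sigma_k\,G_{jk}(z,\sigma),
\]
with smooth $G_{jk}$. We have just seen that $\mcb(g-w)$ is smooth. The remainder $w$ has weight $1$, so $Qw$ has weight $\nu+1$, and Lemma \ref{lmkey} gives $|\la^\nu A_{Qw}|\le C|\la|^{-3}$. Thus $A_w$ is a symbol of order $-3$.
\end{proof}

\section{Metal regions with smooth boundaries}\label{secfull}

We now obtain \cite[Theorem 4.7]{PUW}, which is the case $F=F_N$ of the following.

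\begin{theorem}\label{main}
Suppose that $D$ satisfies (A1), and define $f_{MA}$ by \eqref{eqfma} with $F$ smooth and $F(0)=0$. Then away from $\Sigma=\p D$ we have $f_{MA}\in I^{-2}(N^*\mcl)$, with $\mcl$ defined in \eqref{defL}.
\end{theorem}

\begin{proof}
Fix $x_0\notin\Sigma$. The function $F(\mcr\chi_D)$ has compact support. By a partition of unity, it suffices to consider $g=\psi F(\mcr\chi_D)$, where $\psi$ is smooth and supported in a sufficiently small neighborhood of a given point $p\in M$.

Suppose that $x_0\notin L_p$. The Fourier transform of $|\la|$ equals $-2t^{-2}$ for $t\neq0$. So near $x_0$
\[
\mcb g(x)=-\frac1{4\pi^2}\int_M\frac{g(s,\phi)}{(x\cdot\theta-s)^2}\,ds\,d\phi,
\]
which is smooth.

Suppose that $x_0\in L_p$, and let $y_1,\dots,y_m$, $m\ge0$, be the points where $L_p$ is tangent to $\Sigma$. By Lemma \ref{lmchord}, $g$ has the form required in Proposition \ref{proploc}, with $\tau_j=y_j\cdot\theta_0^\perp$. Condition \eqref{eqdist} holds because $x_0,y_1,\dots,y_m$ are distinct points of $L_p$. If $m\le1$, then $\mcb g$ is smooth near $x_0$. If $m\ge2$, then $L_p\in\mcl$ and $\mcb g\in I^{-2}(N^*L_p)$ near $x_0$.
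\end{proof}

The proof applies unchanged to linear combinations of the $\chi_{D_j}$, and the $D_j$ may be nested as long as their boundaries are disjoint. In particular, it covers metal regions with holes.

\section{Sharpness of the result}\label{secsharp}

We first show that the order $-2$ is attained. For lines with exactly two points of tangency, the leading singularity is studied in \cite[Proposition 3.2]{PUW} and in \cite{Wa,Ka}.

\begin{prop}\label{propsharp}
In the setting of Theorem \ref{main}, let $L_p\in\mcl$ and suppose that $F''(\mcr\chi_D(p))\ne0$. Then the principal symbol of order $-2$ of $f_{MA}$ is non-zero over a dense subset of $L_p\setminus\Sigma$, and $N^*L_p\subset\WF(f_{MA})$.
\end{prop}

\begin{proof}
Fix $x_0\in L_p\setminus\Sigma$ and take $g=\psi F(\mcr\chi_D)$ as above, with $\psi=1$ near $p$. The two points of $M$ which represent $L_p$ contribute equally. So near $x_0$, $f_{MA}$ is $2\mcb g$ plus terms conormal to other lines. Expanding $g$ one order further, we obtain terms with at most one square root, a remainder of weight $\frac32$, and
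\[
\sum_{j<k}c_{jk}\,\psi\sigma_j\sigma_k,\qquad
c_{jk}=F''(\mcr\chi_D(p))\,\p_tb_j(0,\phi_0)\,\p_tb_k(0,\phi_0)\neq0 .
\]
Only this sum can contribute to the limit of $\la^3A_g$ as $\la\to+\infty$.

Split $w=\psi\sigma_j\sigma_k$ as in Lemma \ref{lmkey}, but with the cutoff $\eta(\la z/T)$, which has weight $0$ uniformly in $T\ge1$. Taking $n=4$, we see that the outer terms contribute $O(1/T)$ to $\la^3A_w$. In the inner term, substitute $z=Z/\la$ and let $\la\to+\infty$. This replaces $\Phi,\rho_j,\rho_k$ by their linear parts. With $\tau=x\cdot\theta_0^\perp$, these linear parts satisfy
\[
\Phi=\pm\frac{\tau-\tau_k}{\tau_j-\tau_k}\,\rho_j\pm\frac{\tau-\tau_j}{\tau_j-\tau_k}\,\rho_k,
\qquad dZ=\frac{d\rho_j\,d\rho_k}{|\tau_j-\tau_k|}.
\]
As $T\to\infty$, the resulting integral tends to the Fourier transform of $(\rho_j)_+^{1/2}(\rho_k)_+^{1/2}$, evaluated at a point near which it is smooth. The Fourier transform of $t_+^{1/2}$ at $\xi\ne0$ is $\frac{\sqrt\pi}2e^{\pm3\pi i/4}|\xi|^{-3/2}$. Therefore
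\[
\lim_{\la\to+\infty}\la^3A_g(x,\la)=\frac\pi4\sum_{j<k}
\frac{e_{jk}\,c_{jk}\,(\tau_j-\tau_k)^2}{|(\tau-\tau_j)(\tau-\tau_k)|^{3/2}},\qquad x\in X,
\]
with constants $e_{jk}$ of modulus one.

The right side is analytic in $\tau$. Its terms are linearly independent, because analytic continuation around $\tau_j$ changes the sign of exactly those terms which involve the index $j$. So its zeros are isolated, which proves the first claim. The second follows because $f_{MA}$ is real and wave front sets are closed.
\end{proof}

Both $F_1''$ and $F_\infty''$ are negative everywhere. For these two nonlinearities we conclude that $\WF(f_{MA})=N^*\mcl$ away from $\Sigma$. This equality is stated after Theorem 3.3 of \cite{PUW} for $F_1$ when no line is tangent to three regions, and the general case is left open there.

Next we show that the curvature condition in (A1) is needed.

\begin{prop}\label{propflat}
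If the smooth curves $\Sigma_j$ are only required to meet each line at most twice, then the conclusion of Theorem \ref{main} can fail, even for $F=F_1$.
\end{prop}

\begin{proof}
The regions $D_\pm=\{(x_1\mp2)^4+(x_2-1)^4<1\}$ satisfy the weaker condition. Suppose that the conclusion holds for $D_+$, $D_-$ and $D_+\cup D_-$. Put $g=\mcr\chi_{D_+}\cdot\mcr\chi_{D_-}$. Since $F_1$ is a multiple of $t^2$, subtraction shows that near the origin $\mcb g$ is conormal of order $-2$, hence of H\"older class $C^{3/4}$.

The bounded function $v=\mcr^*g$ satisfies $\sqrt{-\Delta}\,v=4\pi\mcb g$ by the Fourier slice theorem. The operator $\sqrt{-\Delta}$ is elliptic of order one, and off the diagonal its kernel is a multiple of $|x-y|^{-3}$. So local elliptic regularity gives $v\in C^{1,3/4}$ near the origin. If $d\le0$, no line through $(0,d)$ meets both regions, so $v(0,d)=0$. It follows that $v(0,d)=O(d^{7/4})$ as $d\downarrow0$.

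On the other hand, $D_\pm$ contains the set $\{(x_1\mp2)^4<x_2<1\}$. For small $d>0$, a line through $(0,d)$ with slope in $[-d/6,d/6]$ has height between $d/2$ and $3d/2$ over $|x_1|\le3$. It therefore meets each region in a chord of length at least $(d/2)^{1/4}$. Thus $v(0,d)\ge c\,d^{3/2}$ with $c>0$, a contradiction.
\end{proof}

\section{Metal regions with piecewise smooth boundaries}\label{secpiece}

Proposition \ref{proploc} also gives the result on corners, \cite[Theorem 5.3]{PUW}, with strict convexity again read as non-vanishing curvature. Let the $\Sigma_j$ be disjoint simple closed curves, each made of finitely many smooth arcs. Assume that consecutive arcs meet transversally, and that each arc either is a segment or has non-zero curvature up to its end points. A \emph{contact point} of a line is a corner on it, or a point where it is tangent to an arc. Let $\mcl''$ be the finite set of lines tangent to an arc at an end point. Let $\mcl'$ be the set of the other lines with at least two contact points.

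\begin{theorem}
The set $\mcl'$ is finite. Away from $\Sigma$, we have $f_{MA}\in I^{-2}(N^*\mcl')$ modulo a distribution with wave front set in $N^*\mcl''$.
\end{theorem}

\begin{proof}
Near any $p\in M$, each corner $y\in L_p$ gives a graph $s=y\cdot\theta$, and each tangency of $L_p$ with a curved arc at a point $y$ gives a graph as in Lemma \ref{lmchord}. In both cases the slope at $p$ is $y\cdot\theta_0^\perp$. A nearby line of $\mcl'$ lies on two of these graphs. Two graphs have different slopes unless they come from an arc and its own end point, and the nearby tangents of the arc miss that end point. So the graphs meet only at $p$, and $\mcl'$ is finite.

Let $P=\{p:L_p\in\mcl''\}$. Near a point $p\notin P$, write $\mcr\chi_D$ as the sum of $\pm y\cdot\theta^\perp$ over the points $y$ where the line leaves or enters $D$. A transversal crossing of $L_p$ and $\Sigma$ contributes a smooth term. A tangency contributes $\pm b_j(\sigma_j,\phi)$, as in Lemma \ref{lmchord}. At a corner both arcs are transversal to $L_p$, so the contribution is continuous, and smooth up to the graph from either side. It is therefore of the form $a_0(z)+a_1(z)\sigma_j^2$ with $a_0,a_1$ smooth.

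Let $g=F(\mcr\chi_D)$. Take $\psi\in C_0^\infty(M)$ equal to $1$ near $P$, with no line of $\mcl'$ in its support. Away from $\Sigma$, the proof of Theorem \ref{main} shows that $\mcb((1-\psi)g)\in I^{-2}(N^*\mcl')$. It also shows that another choice of $\psi$ changes $\mcb(\psi g)$ by a smooth function. The wave front set of $\mcb(\psi g)$ lies in the union of the $N^*L_q$ with $q\in\supp\psi$, by \cite[Theorem 8.2.13]{Ho1} applied to the kernel in \eqref{eqfbp}. Shrinking $\supp\psi$ to $P$ completes the proof.
\end{proof}

\appendix
\section{Conormal distributions}\label{secapp}

Let $X\subset\mbr^2$ be open. A smooth function $a$ on $X\times\mbr$ is a symbol of order $\mu$ if
\[
|\p_x^\beta\p_\la^la(x,\la)|\le C_{\beta l}(1+|\la|)^{\mu-l}
\]
for all $\beta,l$, locally uniformly in $x$. The conormal bundle of the line $L=\{x\cdot\theta_0=s_0\}$ is $N^*L=\{(x,\la\theta_0):x\in L,\ \la\ne0\}$. The space $I^\mu(N^*L)$ consists of the distributions which locally, and modulo smooth functions, have the form
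\[
u(x)=\int_\mbr e^{i\la(x\cdot\theta_0-s_0)}a(x,\la)\,d\la
\]
with $a$ a symbol of order $\mu$. This is the normalization of \cite[Section 18.2]{Ho3} and \cite{PUW}, since for a curve in the plane the orders of $u$ and $a$ agree. For a finite set $\mcl$ of lines, the bundles $N^*L$ are disjoint, $N^*\mcl$ is their union, and $I^\mu(N^*\mcl)=C^\infty+\sum_{L\in\mcl}I^\mu(N^*L)$. By a partition of unity, membership in this space is a local property.

Two further facts are used in Section \ref{secsharp} only. First, $\WF(u)\subset N^*L$, and $u$ locally determines the restriction of $a$ to $L$ modulo symbols of order $\mu-1$. This restriction is the principal symbol, see \cite[Section 18.2]{Ho3}. Second, $I^{-2}(N^*L)\subset C^\delta_{\mathrm{loc}}$ for $0<\delta<1$, because $|e^{i\la t}-e^{i\la t'}|\le2|\la|^\delta|t-t'|^\delta$.

\end{document}
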